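\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Generic Budgets Do Not Guarantee Competitive Equilibria\\ for Additive Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A market with indivisible items may have no competitive equilibrium, but a slight change to the budgets often restores one.
Babaioff, Nisan, and Talgam-Cohen proved that this remedy always works for two agents with additive utilities and equal entitlements.
We show that this is the only such case: for every other vector of entitlements of two or more agents, some additive instance has no equilibrium for any nearby budgets.
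This settles the open questions on two agents with unequal budgets and on three or more agents with almost equal budgets; eight items suffice for a counterexample to each.
On the other hand, if $n$ agents have random utilities for at least a large constant times $n^2$ items, then with high probability an equilibrium exists for all budgets of bounded ratio.
\end{abstract}

\section{Introduction}

A classical way to divide resources fairly is to simulate a market \citep{Varian74}.
Each agent receives a budget of artificial money proportional to her entitlement.
A \emph{competitive equilibrium (CE)} consists of prices and an allocation of all items such that every agent holds a best bundle among those she can afford.
Equilibria satisfy strong efficiency and fairness properties, including when entitlements differ \citep{BNT21,Segal20}.

With indivisible items, a CE need not exist: if two agents with the same budget want a single item, then at any price both demand it or neither does.
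However, the difficulty disappears once one budget is slightly larger than the other.
\citet{Budish11} used almost equal budgets to obtain equilibria that clear the market approximately.
\citet{BNT21} asked when exact equilibria exist for \emph{generic} budgets, that is, for all budget vectors outside a set of measure zero.
Their main theorem states that two agents with additive utilities always have a CE if their budgets are distinct and sufficiently close.
They also proved generic existence for two agents with identical additive utilities, and reported simulations suggesting that existence is common.

Two basic questions about additive utilities remained.
First, does a CE exist for generic budgets when there are two agents, or three?
\citet{Segal20} gave a counterexample with four agents and listed both smaller cases as open.
Second, does a CE exist for more than two agents when the budgets are almost equal?
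This is Open Problem~1 of \citet{BNT21}, who point out that the four-agent counterexample does not answer it.
Both are special cases of one question: for which entitlements can we always obtain a CE by changing the budgets arbitrarily little?

\subsection{Our Results}

We answer this question for every number $n\ge2$ of agents and every vector $w$ of weights representing their entitlements.
Call $w$ \emph{obstructed} if some instance with additive utilities has no CE for any budget vector in an open neighborhood of $w$.

In Section~\ref{sec:many}, we show that every $w$ is obstructed when $n\ge3$.
For equal weights, we give an instance with $n+5$ items and identical utilities that has no CE whenever the budgets are within a factor $65/64$ of one another.
In Section~\ref{sec:two}, we show that for $n=2$, the vector $w$ is obstructed whenever $w_1\ne w_2$, and we give an example with eight items.
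Thus the case covered by the main theorem of \citet{BNT21} is the only unobstructed one.
Our instances have just three types of items, and the agents disagree on the value of at most one item.

The proofs resemble an argument of \citet[Thms.~2 and~5]{MSY25}, who used it to rule out weighted proportional allocations.
An agent of small weight must receive at least one whole item, even if this exceeds her share, and then too little is left for the agents of large weight.
This argument does not apply directly to markets, where a poor agent may simply be unable to afford anything.
We use a special item that \emph{almost} covers the share of a minimum-weight agent.
In equilibrium she cannot hold this item alone, and adding even the smallest item gives her too much.

In Section~\ref{sec:random}, we show that the obstruction is unlikely to occur with many random items.
If the number of items is at least a sufficiently large constant times $n^2$, then with high probability a CE exists for all budgets of bounded ratio, without any perturbation.
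Here we follow the plan of \citet[Thm.~1]{MSY25}: start from a guarantee that holds up to one item, and show that randomness provides enough slack to pay for that item.

\subsection{Further Related Work}

For general monotone preferences, \citet{BNT19} proved generic existence for up to three items, and for two agents with four items.
They also gave a non-additive counterexample with two agents and five items.
\citet{Segal20} resolved the remaining monotone cases and proved generic existence for three additive agents with four items.
Averaging the price over a family of bundles is a standard way to derive guarantees from a CE \citep{Budish11,BNT21,Segal20}.
We use its fractional form, which underlies the AnyPrice share of \citet{BEF24}.
The exchange at the end of our two-agent proof is a fractional version of property (P2) of \citet{Segal20}.

\citet{BK19} showed that a CE exists if each budget may change by up to the largest item price; this is the starting point of Section~\ref{sec:random}.
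Envy-freeness under random utilities was studied by \citet{DGK14} and \citet{MS20,MS21}.
\citet{BG22} combined it with Pareto optimality by assigning items according to agent-specific multipliers, as we also do.

\section{Preliminaries}

There is a set $N$ of $n\ge2$ agents and a set $M$ of $m$ indivisible items.
Agent $i$ has utility $u_i(g)\ge0$ for item $g$.
Utilities, prices, and all other functions on items are extended to bundles by summation.
An \emph{instance} consists of $N$, $M$, and the utilities, and an \emph{allocation} $A=(A_1,\dots,A_n)$ is a partition of $M$.
Weights $w_i$ and budgets $b_i$ are positive.
We write $W=\sum_i w_i$ and $B=\sum_i b_i$, and use the subscripts $\min$ and $\max$ for the extreme entries of a vector.

\begin{definition}
A \emph{CE} for budgets $b$ is an allocation $A$ together with prices $p(g)\ge0$ such that, for every agent $i$, we have $p(A_i)\le b_i$, and $u_i(S)\le u_i(A_i)$ for all $S\subseteq M$ with $p(S)\le b_i$.
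\end{definition}

In a CE we have $p(M)\le B$.
Multiplying all budgets by the same positive number does not affect existence.
Moreover, a sufficiently small perturbation of the utilities preserves all strict comparisons between bundles, so every CE of the perturbed instance is a CE of the original one.
Hence our counterexamples survive such perturbations, and they can be made to satisfy the assumption of \citet{BNT21} that preferences are strict.

In our constructions, each item has a positive integer \emph{size} $\sigma(g)$.
The size of a bundle always means the total size of its items.

\begin{definition}
An integer $t$ is \emph{balanced} in a nonempty set $R$ of items if there is a random subset of $R$ that always has size $t$ and contains each item of $R$ with probability $t/\sigma(R)$.
\end{definition}

The expected price of such a subset is $p(R)\cdot t/\sigma(R)$, which gives our first lemma.

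\begin{lemma}\label{lem:average}
If $t$ is balanced in $R$, then for any prices there are $S,S'\subseteq R$, both of size $t$, with
\[
p(S)\le \frac{t}{\sigma(R)}\cdot p(R)\le p(S').
\]
\end{lemma}

The second lemma shows that two consecutive sizes make most integers balanced.

\begin{lemma}\label{lem:balanced}
Let $R$ consist of $x$ items of size $c$ and $y$ items of size $c+1$.
Let $t$ be an integer and $\theta=t/\sigma(R)$.
If $\min\{\theta,1-\theta\}\cdot\min\{x,y\}\ge c+1$, then $t$ is balanced in $R$.
\end{lemma}

\begin{proof}
The line $cX+(c+1)Y=t$ contains the integer points $(-t,t)+k(c+1,-c)$ for $k\in\mathbb Z$.
It also contains $(\theta x,\theta y)$, which therefore lies between two consecutive such points.
These two points differ from $(\theta x,\theta y)$ by at most $c+1$ in each coordinate, so they belong to $[0,x]\times[0,y]$.
Choose one of them, $(X,Y)$, at random so that its expectation is $(\theta x,\theta y)$.
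Then choose $X$ items of size $c$ and $Y$ items of size $c+1$ uniformly at random.
The resulting set has size $t$ and contains each item with probability~$\theta$.
\end{proof}

\section{Three or More Agents}
\label{sec:many}

We begin with a construction that will also serve for two agents.
We then apply it to arbitrary weights, and finally give a small variant for equal weights.

\subsection{Construction}
\label{sec:construction}

Each agent is designated \emph{light} or \emph{heavy}.
Take a set $O$ of \emph{ordinary} items with total size $V$ and smallest item size $c$, and an integer $T>c$.
Add a \emph{special} item $s$ of size $\sigma(s)=T-c$, so that $M=O\cup\{s\}$.
Every agent values every ordinary item at its size, and
\[
u_i(s)=
\begin{cases}
T-\frac12 & \text{if $i$ is light},\\[2pt]
T-c-\frac12 & \text{if $i$ is heavy}.
\end{cases}
\]
In particular, for a heavy agent $i$ and any bundle $S$,
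\begin{equation}\label{eq:heavy}
\sigma(S)-\tfrac12\le u_i(S)\le\sigma(S).
\end{equation}

The following lemma is the step that forces a light agent to take a whole additional item.

\begin{lemma}\label{lem:light}
Suppose that $T$ is balanced in $O$, and let $i$ be a light agent with $b_i/(B-b_i)\ge T/V$.
Then $\sigma(A_i)\ge T$ in every CE $(A,p)$.
\end{lemma}

\begin{proof}
If $p(O)\le B-b_i$, then by Lemma~\ref{lem:average}, agent $i$ can afford a subset of $O$ of size $T$. Thus
\begin{equation}\label{eq:cheap}
p(O)\le B-b_i \quad\Longrightarrow\quad u_i(A_i)\ge T.
\end{equation}

Suppose first that $s\in A_i$.
If $A_i=\{s\}$, the other agents pay for all of $O$, so \eqref{eq:cheap} contradicts $u_i(s)<T$.
Hence $A_i$ also contains an ordinary item, and $\sigma(A_i)\ge(T-c)+c=T$.

Suppose now that $s\notin A_i$, so that $u_i(A_i)=\sigma(A_i)$ is an integer.
If $p(s)\le b_i$, this integer is at least $u_i(s)=T-\frac12$, and hence at least $T$.
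Otherwise, $p(O)\le B-p(s)<B-b_i$, and \eqref{eq:cheap} applies.
\end{proof}

Heavy agents, in turn, can secure roughly their proportional share of the total size.

\begin{lemma}\label{lem:heavy}
Suppose that $t$ and $t-\sigma(s)$ are both balanced in $O$, and let $i$ be a heavy agent with $b_i/B\ge t/\sigma(M)$.
Then $\sigma(A_i)\ge t$ in every CE $(A,p)$.
\end{lemma}

\begin{proof}
Let $\theta=t/\sigma(M)$.
With probability $\theta$, take $s$ together with the random subset of $O$ of size $t-\sigma(s)$ given by the assumption.
Otherwise, take the random subset of $O$ of size $t$.
Each ordinary item is included with probability
\[
\frac{\theta(t-\sigma(s))+(1-\theta)t}{V}=\frac{\theta\sigma(M)-\theta\sigma(s)}{V}=\theta.
\]
So $t$ is balanced in $M$, and some bundle of size $t$ costs at most $\theta p(M)\le\theta B\le b_i$.
By \eqref{eq:heavy}, we get $\sigma(A_i)\ge u_i(A_i)\ge t-\frac12$.
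The claim follows since $\sigma(A_i)$ is an integer.
\end{proof}

We now choose the parameters for a given weight vector $w$.
Scale $w$ so that $w_{\min}=1$, and assume that $W>2$.
This excludes only the case of two agents with equal weights.
Let the agents of weight $1$ be light and the others heavy, and let $h\ge0$ be the number of heavy agents.
For a large integer $T$, set
\[
c=\lfloor hW\rfloor+2 \qquad\text{and}\qquad V=\lfloor (W-1)T\rfloor+1.
\]
As in the proof of Lemma~\ref{lem:balanced}, there are integers $x,y$ with $cx+(c+1)y=V$ that are both within $c+1$ of $V/(2c+1)$.
Let $O$ consist of $x$ items of size $c$ and $y$ items of size $c+1$, and denote the resulting instance by $I(w,T)$.

As $T\to\infty$, the number $c$ stays fixed, $x$ and $y$ tend to infinity, and $V/T\to W-1$.
Lemma~\ref{lem:balanced} therefore implies the following.

\begin{lemma}\label{lem:large}
Let $t$ be an integer depending on $T$ such that $t/T$ converges to a number in $(0,W-1)$.
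For all sufficiently large $T$, in the instance $I(w,T)$, the integer $t$ is balanced in $O$ and in $O\setminus\{g\}$ for every $g\in O$.
\end{lemma}

\subsection{Arbitrary Weights}

\begin{theorem}\label{thm:many}
If $n\ge3$, then every weight vector is obstructed.
\end{theorem}

\begin{proof}
Scale $w$ so that $w_{\min}=1$, and consider $I(w,T)$.
For each heavy agent $i$, let
\[
t_i=\left\lceil \frac{w_i}{W}\cdot\sigma(M)\right\rceil-1.
\]
Since $\sigma(M)/T\to W$, we have $t_i/T\to w_i$ and $(t_i-\sigma(s))/T\to w_i-1$.
Both limits lie in $(0,W-1)$, because $1<w_i\le W-(n-1)\le W-2$.
Also, $1\in(0,W-1)$.
By Lemma~\ref{lem:large}, we can fix $T$ such that $T$ and all the integers $t_i$ and $t_i-\sigma(s)$ are balanced in $O$.

Consider the budget vectors satisfying
\[
\frac{b_i}{B-b_i}>\frac TV \ \text{ for all light $i$},
\qquad
\frac{b_i}{B}>\frac{t_i}{\sigma(M)} \ \text{ for all heavy $i$}.
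\]
They form an open set, which contains $w$ because $V>(W-1)T$ and $t_i<w_i\sigma(M)/W$.
Suppose that a CE $(A,p)$ exists for some $b$ in this set.

We have $\sigma(M)=V+T-c\le WT-(c-1)<W(T-h)$.
By Lemma~\ref{lem:light}, every light agent $i$ therefore satisfies
\[
\sigma(A_i)\ge T>\frac{w_i}{W}\cdot\sigma(M)+h.
\]
By Lemma~\ref{lem:heavy}, every heavy agent $i$ satisfies
\[
\sigma(A_i)\ge t_i\ge\frac{w_i}{W}\cdot\sigma(M)-1.
\]
There are $h$ heavy agents and at least one light agent.
Summing over all agents gives $\sigma(M)>\sigma(M)$, a contradiction.
\end{proof}

\subsection{Equal Weights}

For equal weights, we can use few items and a neighborhood whose width does not depend on~$n$.

\begin{proposition}\label{prop:equal}
Let $n\ge3$ agents have identical utilities for four items of value $2$, three items of value $3$, and $n-2$ items of value $7.5$.
If $b_{\max}/b_{\min}\le 65/64$, then no CE exists.
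\end{proposition}

\begin{proof}
Call the items of value $7.5$ special, and let $O$ consist of the other seven items, with sizes equal to their values.
With probability $5/17$, take all four items of size $2$.
Otherwise, take one random item of size $2$ and two random items of size $3$.
This shows that $8$ is balanced in $O$.
Hence, in a CE $(A,p)$,
\begin{equation}\label{eq:eight}
p(O)\le\tfrac{17}{8}\,b_i\quad\Longrightarrow\quad u_i(A_i)\ge8.
\end{equation}

Suppose that some agent $i$ has utility below $7.5$.
Then every special item costs more than $b_i\ge b_{\max}/2$, so nobody holds two of them.
Thus exactly two agents, one of whom is $i$, hold no special item.
Any item of $O$ held by another agent costs at most $b_{\max}-b_i$.
It follows that
\[
p(O)\le b_i+b_{\max}+7(b_{\max}-b_i)=8b_{\max}-6b_i\le\tfrac{17}{8}\,b_i,
\]
contradicting \eqref{eq:eight}.

So every agent has utility at least $7.5$.
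Choose two agents without a special item.
Each holds a subset of $O$ of size at least $8$.
Since $\sigma(O)=17$ and no item has size $1$, they hold all of $O$ between them, and $p(O)\le2b_{\max}\le\frac{17}{8}b_{\min}$.
Each of the other $n-2\ge1$ agents must then hold exactly one special item and nothing else.
This again contradicts \eqref{eq:eight}.
\end{proof}

\section{Two Agents}
\label{sec:two}

With two agents, the heavy agent's proportional share is nearly the size of all of $O$, so Lemma~\ref{lem:large} does not apply to it.
We replace the count in Theorem~\ref{thm:many} by a direct exchange between the agents.

\begin{lemma}\label{lem:two}
In the construction of Section~\ref{sec:construction} with two agents, let agent $1$ be light and agent $2$ heavy.
Suppose that $T$ is balanced in $O$, and that $T-1$ is balanced in $O\setminus\{g\}$ for every $g\in O$ of size $c$.
Then no CE exists if
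\[
\frac TV\le\frac{b_1}{b_2}\le\frac{T-1}{V-c}.
\]
\end{lemma}

\begin{proof}
Suppose that $(A,p)$ is a CE, and let $\theta=(T-1)/(V-c)\in(0,1]$.
By Lemma~\ref{lem:light}, we have $\sigma(A_1)\ge T$, so $u_2(A_1)\ge T-\frac12$.

Take any $g\in O$ of size $c$, and let $R=O\setminus\{g\}$.
By Lemma~\ref{lem:average}, some $S\subseteq R$ of size $T-1$ has $p(S)\ge\theta p(R)$.
As $u_2(S)<u_2(A_1)$, agent $2$ strictly prefers $M\setminus S$ to $A_2$.
She therefore cannot afford it, which gives
\begin{equation}\label{eq:exchange}
b_2<p(M)-\theta p(R).
\end{equation}
Since $p(M)\le b_1+b_2$, we obtain $\theta p(R)<b_1\le\theta b_2$.
Thus agent $2$ can afford $R$, and so $u_2(A_2)\ge u_2(R)$.
Taking complements, we get
\[
u_2(A_1)\le u_2(\{s,g\})=T-\tfrac12.
\]
Together with $\sigma(A_1)\ge T$, this forces $s\in A_1$ and $\sigma(A_1)=T$.
Since $c$ is the smallest size in $O$, it follows that $A_1=\{s,g'\}$ for an ordinary item $g'$ of size $c$.

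Now apply \eqref{eq:exchange} with $g=g'$, so that $R=A_2$.
We get
\[
b_2<p(A_1)+(1-\theta)p(A_2)\le b_1+(1-\theta)b_2\le b_2,
\]
a contradiction.
\end{proof}

\begin{theorem}\label{thm:two}
If $n=2$ and $w_1\ne w_2$, then $w$ is obstructed.
\end{theorem}

\begin{proof}
We may assume that $w=(1,r)$ with $r>1$.
In $I(w,T)$, we have $W-1=r$ and $c>r+1$.
By Lemma~\ref{lem:large}, both balancedness assumptions of Lemma~\ref{lem:two} hold for sufficiently large $T$.
Moreover, $V>rT$ and $V-c\le rT+1-c<r(T-1)$, so
\[
\frac TV<\frac1r<\frac{T-1}{V-c}.
\]
Lemma~\ref{lem:two} thus rules out a CE throughout a neighborhood of $w$.
\end{proof}

The ordinary items of Proposition~\ref{prop:equal} also yield a small example for two agents.

\begin{proposition}\label{prop:small}
The following instance has no CE if $11/17\le b_1/b_2\le2/3$.
\[
\begin{array}{c|cccccccc}
 & s & g_1&g_2&g_3&g_4&g_5&g_6&g_7\\ \hline
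u_1 & 10.5 & 2&2&2&2&3&3&3\\
u_2 & 8.5 & 2&2&2&2&3&3&3
\end{array}
\]
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:two} with $T=11$, $c=2$, and $V=17$.
With probability $9/17$, take all items of size $2$ and one random item of size $3$.
Otherwise, take one random item of size $2$ and all items of size $3$.
This shows that $11$ is balanced in $O$.
After an item of size $2$ is removed, three ordinary items of each size remain.
Taking two random items of each size shows that $10$ is balanced in this set.
\end{proof}

For two agents, \citet[Thm.~1.1]{BNT21} proved that every additive instance with strict preferences has a CE whenever the budgets are distinct and sufficiently close.
By perturbing the utilities, this extends to instances with ties.
Combining it with Theorems~\ref{thm:many} and~\ref{thm:two} completes the classification.

\begin{corollary}
A weight vector is obstructed if and only if $n\ge3$, or $n=2$ and $w_1\ne w_2$.
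\end{corollary}

\citet{Segal20} also left generic existence open for two agents with additive preferences over \emph{chores}, and showed that the two-agent problems for goods and for chores are equivalent.
Theorem~\ref{thm:two} therefore answers this question in the negative as well.

\section{Random Utilities}
\label{sec:random}

In this section, all utilities $u_i(g)$ are drawn independently from a fixed distribution $\mathcal D$ on $[0,1]$.
As in \citet{MS21}, we call $\mathcal D$ \emph{PDF-bounded} if it has a density that lies between two positive constants $\alpha$ and $\beta$ on all of $[0,1]$.
The phrase \emph{with high probability} refers to the limit $n\to\infty$.

\begin{theorem}\label{thm:random}
For every PDF-bounded $\mathcal D$ and every constant $C\ge1$, there is a constant $K$ with the following property.
If $m\ge Kn^2$, then with high probability, every budget vector with $b_{\max}/b_{\min}\le C$ admits a CE, and one can be computed in polynomial time.
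\end{theorem}

We first state the guarantee up to one item.
If items are divisible, an equilibrium can be computed in polynomial time \citep{Orlin10}.
\citet{BK19} round it in polynomial time, keeping the prices, so that each agent holds only items that maximize her ratio of utility to price, and her spending changes by at most the largest price.
Let $\lambda_i$ be the reciprocal of agent $i$'s maximum ratio, and rescale the prices so that $\max_i\lambda_i=1$.
Their result then reads as follows.

\begin{lemma}[\citealp{BK19}]\label{lem:BK}
Suppose that all utilities lie in $(0,1]$.
For any budgets $b$, one can compute in polynomial time multipliers $\lambda_i>0$ with $\max_i\lambda_i=1$, and an allocation $A$ that gives each item $g$ to an agent attaining $P(g):=\max_j\lambda_ju_j(g)$, such that
\[
\left|P(A_i)-\frac{b_i}{B}\cdot P(M)\right|\le1\qquad\text{for all }i\in N.
\]
\end{lemma}

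For $g\in A_i$, let $Q(g)=\max_{j\ne i}\lambda_ju_j(g)\le P(g)$.
Define the \emph{slack} of agent $i$ as $P(A_i)-Q(A_i)$.
A constant amount of slack is enough to remove the error in Lemma~\ref{lem:BK}.

\begin{lemma}\label{lem:slack}
If $b_{\max}/b_{\min}\le C$ and every agent has slack at least $C+2$, then one can compute in polynomial time prices that form a CE with $A$ for the budgets $b$.
\end{lemma}

\begin{proof}
Let $e_i=b_iP(M)/B$, and note that $e_i\ge P(A_i)-1\ge2$.
The budgets $b_i'=(1-1/e_{\min})e_i$ are positive and proportional to $b$, so it suffices to find a CE for $b'$.
Since $e_i-C\le b_i'\le e_i-1$, we have
\[
Q(A_i)\le(e_i+1)-(C+2)\le b_i'\le P(A_i).
\]
By interpolating between $Q$ and $P$ on each bundle, we obtain prices $p(g)\in[Q(g),P(g)]$ with $p(A_i)=b_i'$ for all $i$.
The quantity $\lambda_iu_i(g)-p(g)$ is non-negative for $g\in A_i$ and non-positive for $g\notin A_i$.
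Hence every bundle $S$ with $p(S)\le b_i'$ satisfies
\[
\lambda_iu_i(S)\le\lambda_iu_i(A_i)-p(A_i)+p(S)\le\lambda_iu_i(A_i).\qedhere
\]
\end{proof}

The multipliers depend on the utilities, so we bound the slack using events that do not mention them.
Let $\mu>0$ be the mean of $\mathcal D$, and set $a=20C/\alpha$ and $\gamma=1/(2\beta a)$.
Choose a constant $L>a$ such that
\begin{equation}\label{eq:L}
\frac{2\beta}{\alpha\gamma}\cdot e^{-\alpha\gamma(L-a)}\le\frac{\mu}{10C},
\end{equation}
and let $\eta=\alpha e^{-2\beta(L+2)}$.
The next lemma is proved in Appendix~\ref{app:events}.

\begin{lemma}\label{lem:events}
If $K$ is a sufficiently large constant and $m\ge Kn^2$, then with high probability the following hold for all $i\in N$ and $J\subseteq N\setminus\{i\}$.
\begin{enumerate}
\item[(a)] $u_i(M)\ge\mu m/2$.
\item[(b)] If $|J|\le\gamma n$, at least $5Cm/n$ items $g$ have $u_i(g)>1-a/n$ and $u_j(g)\le 1-a/n$ for all $j\in J$.
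\item[(c)] If $|J|>\gamma n$, at most $\mu m/(5Cn)$ items $g$ have $u_j(g)\le(1-(L-a)/n)\,u_i(g)$ for all $j\in J$.
\item[(d)] At least $\eta m/(2n)$ items $g$ have $u_i(g)\ge1-1/n$ and $u_j(g)\le1-(L+2)/n$ for all $j\ne i$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Take $K\ge2(C+2)/\eta$ large enough for Lemma~\ref{lem:events}.
Assume that $n$ is large, that (a)--(d) hold, and that all utilities are positive, which is true almost surely.
Fix any $b$ with $b_{\max}/b_{\min}\le C$, apply Lemma~\ref{lem:BK}, and choose $i^*$ with $\lambda_{i^*}=1$.
By (a), we have $\mu m/2\le u_{i^*}(M)\le P(M)\le m$.
Since $1/(Cn)\le b_i/B\le C/n$ and $m/n\to\infty$, it follows that
\begin{equation}\label{eq:spend}
\frac{\mu m}{4Cn}\le P(A_i)\le\frac{2Cm}{n}\qquad\text{for all }i\in N.
\end{equation}

We first show that many multipliers are close to $1$.
Let $J=\{j\ne i^*:\lambda_j\ge1-a/n\}$, and suppose that $|J|\le\gamma n$.
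Every item $g$ counted in (b) for $i^*$ and $J$ has $\lambda_{i^*}u_{i^*}(g)>1-a/n\ge\lambda_ju_j(g)$ for all $j\ne i^*$.
It thus belongs to $A_{i^*}$ and has $P(g)\ge1/2$.
This gives $P(A_{i^*})\ge5Cm/(2n)$, contrary to \eqref{eq:spend}.
Hence $|J|>\gamma n$.

Next, we show that all multipliers are close to $1$.
Suppose that $\lambda_i<1-L/n$, so that $i\notin J$.
For all $g\in A_i$ and $j\in J$,
\[
u_j(g)\le\frac{\lambda_i}{\lambda_j}\,u_i(g)\le\frac{1-L/n}{1-a/n}\,u_i(g)\le\left(1-\frac{L-a}{n}\right)u_i(g).
\]
By (c), we get $P(A_i)\le|A_i|\le\mu m/(5Cn)$, again contrary to \eqref{eq:spend}.
So $\lambda_i\ge1-L/n$ for every $i$.

Finally, each item $g$ counted in (d) for agent $i$ has $\lambda_iu_i(g)\ge1-(L+1)/n$, whereas $\lambda_ju_j(g)\le1-(L+2)/n$ for all $j\ne i$.
It therefore belongs to $A_i$ and contributes at least $1/n$ to her slack.
Every agent thus has slack at least $\eta m/(2n^2)\ge C+2$, and Lemma~\ref{lem:slack} yields a CE.
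\end{proof}

\section{Conclusion and Future Work}

We have determined the entitlements for which arbitrarily small changes to the budgets always restore a competitive equilibrium under additive utilities: there must be two agents, and their entitlements must be equal.
We have also shown that no change is needed when there are sufficiently many random items and the budgets have bounded ratio.

Some quantitative questions remain.
For two or three agents, generic existence holds with four items \citep{BNT19,Segal20} and fails with eight; what is the smallest counterexample?
For equal entitlements, how much inequality between budgets must be allowed, beyond the factor $65/64$, to guarantee an equilibrium?
Finally, we have not shown that the bound in Theorem~\ref{thm:random} is tight.
A CE for equal budgets is envy-free, so the bound cannot be lowered below order $n\log n/\log\log n$ \citep{MS20}, and it would be interesting to close this gap.

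\begin{thebibliography}{99}

\bibitem[Babaioff et~al.(2019)]{BNT19}
M.~Babaioff, N.~Nisan, and I.~Talgam-Cohen.
Competitive equilibrium with generic budgets: Beyond additive.
arXiv:1911.09992, 2019.

\bibitem[Babaioff et~al.(2021)]{BNT21}
M.~Babaioff, N.~Nisan, and I.~Talgam-Cohen.
Competitive equilibrium with indivisible goods and generic budgets.
\emph{Mathematics of Operations Research}, 46(1):382--403, 2021.
Statement numbers refer to arXiv:1703.08150.

\bibitem[Babaioff et~al.(2024)]{BEF24}
M.~Babaioff, T.~Ezra, and U.~Feige.
Fair-share allocations for agents with arbitrary entitlements.
\emph{Mathematics of Operations Research}, 49(4), 2024.

\bibitem[Bai and G\"olz(2022)]{BG22}
Y.~Bai and P.~G\"olz.
Envy-free and Pareto-optimal allocations for agents with asymmetric random valuations.
In \emph{IJCAI}, 2022.

\bibitem[Barman and Krishnamurthy(2019)]{BK19}
S.~Barman and S.~K. Krishnamurthy.
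On the proximity of markets with integral equilibria.
In \emph{AAAI}, 2019.

\bibitem[Budish(2011)]{Budish11}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
\emph{Journal of Political Economy}, 119(6):1061--1103, 2011.

\bibitem[Dickerson et~al.(2014)]{DGK14}
J.~P. Dickerson, J.~Goldman, J.~Karp, A.~D. Procaccia, and T.~Sandholm.
The computational rise and fall of fairness.
In \emph{AAAI}, 2014.

\bibitem[Manurangsi and Suksompong(2020)]{MS20}
P.~Manurangsi and W.~Suksompong.
When do envy-free allocations exist?
\emph{SIAM Journal on Discrete Mathematics}, 34(3), 2020.

\bibitem[Manurangsi and Suksompong(2021)]{MS21}
P.~Manurangsi and W.~Suksompong.
Closing gaps in asymptotic fair division.
\emph{SIAM Journal on Discrete Mathematics}, 35(2), 2021.

\bibitem[Manurangsi et~al.(2025)]{MSY25}
P.~Manurangsi, W.~Suksompong, and T.~Yokoyama.
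Asymptotic analysis of weighted fair division.
In \emph{IJCAI}, 2025.

\bibitem[Orlin(2010)]{Orlin10}
J.~B. Orlin.
Improved algorithms for computing Fisher's market clearing prices.
In \emph{STOC}, 2010.

\bibitem[Segal-Halevi(2020)]{Segal20}
E.~Segal-Halevi.
Competitive equilibrium for almost all incomes: Existence and fairness.
\emph{Autonomous Agents and Multi-Agent Systems}, 34, 2020. arXiv:1705.04212.

\bibitem[Varian(1974)]{Varian74}
H.~R. Varian.
Equity, envy, and efficiency.
\emph{Journal of Economic Theory}, 9(1):63--91, 1974.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:events}}
\label{app:events}

We use the following form of the Chernoff bound for a sum $X$ of independent $[0,1]$-valued random variables.
If $\mathbb E[X]\ge\nu$, then $\Pr[X<\nu/2]\le e^{-\nu/8}$.
If $\mathbb E[X]\le\nu$, then $\Pr[X>2\nu]\le e^{-\nu/3}$.

Fix $i$ and $J$, and let $n$ be large.
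Each of (a)--(d) concerns a sum of $m$ independent terms, one for each item.
In (a), each term has mean $\mu$.
In (b), the union bound over $J$ shows that an item is counted with probability at least
\[
\frac{\alpha a}{n}\left(1-\gamma n\cdot\frac{\beta a}{n}\right)=\frac{10C}{n}.
\]

For (c), let $\rho=1-(L-a)/n\ge1/2$.
Given $u_i(g)=x$, each $j\in J$ independently satisfies $u_j(g)\le\rho x$ with probability at most
\[
1-\alpha(1-\rho x)\le\exp\left(-\alpha(1-\rho)-\frac{\alpha(1-x)}{2}\right),
\]
where we used $1-\rho x=(1-\rho)+\rho(1-x)$.
Since $|J|>\gamma n$, an item is counted with probability at most
\[
e^{-\alpha\gamma(L-a)}\int_0^1\beta e^{-\alpha\gamma n(1-x)/2}\,dx
\le\frac{2\beta}{\alpha\gamma n}\cdot e^{-\alpha\gamma(L-a)}
\le\frac{\mu}{10Cn},
\]
by \eqref{eq:L}.
In (d), an item is counted with probability at least
\[
\frac{\alpha}{n}\left(1-\frac{\beta(L+2)}{n}\right)^{n}\ge\frac{\eta}{n},
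\]
because $1-z\ge e^{-2z}$ for $z\in[0,1/2]$.

By the Chernoff bound, each statement fails with probability at most $e^{-\kappa m/n}$, where $\kappa>0$ depends only on $\mathcal D$ and $C$.
There are at most $4n2^n$ statements in total.
If $K\ge1/\kappa$, the probability that any of them fails is at most $4n2^ne^{-n}=o(1)$.
\qed

\end{document}
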